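\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theo}{THEOREM}[section]
\newtheorem{pro}[theo]{PROPOSITION}
\newtheorem{lemma}[theo]{LEMMA}
\newtheorem{cor}[theo]{COROLLARY}
\newtheorem{defn}[theo]{DEFINITION}
\newtheorem{rk}[theo]{Remark}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill$\Box$\medskip}

\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title{Anti-automorphisms, odd cycles and the canonical double cover of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how far a finite graph is determined by its canonical double
cover. If two non-isomorphic graphs have isomorphic canonical double
covers, we show that for some odd $k$ one of them contains two disjoint
cycles of length $k$ while the other contains a cycle of length $2k$.
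We also show that a connected unstable graph without non-trivial
automorphisms contains disjoint cycles of lengths $k$ and $2k$ for some
odd $k$. This proves two conjectures of R.~Mizzi in \cite{mi}. As
consequences we determine the subgraph-closed classes where the
cancellation law for the direct product holds, and we characterize
instability among the graphs having no such pair of cycles.
\end{abstract}

\section{Introduction}

Graphs are finite, undirected, and have neither loops nor multiple edges,
unless otherwise stated. We write $x\sim y$ for adjacent vertices.
Subgraphs need not be induced, and disjoint means vertex-disjoint. The
cycle of length $k$ is $C_k$, and $2C_k$ is the disjoint union of two
copies of it.

In the direct product $G\times K$, two pairs of vertices are adjacent if
they are adjacent in both coordinates. The canonical double cover of $G$
is $G\times K_2$. Two non-isomorphic graphs with isomorphic canonical
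double covers are called cousins (TF-cousins in \cite{mi}). The basic
example is the pair formed by $2C_k$ and $C_{2k}$ for an odd $k\geq 3$:
both have $2C_{2k}$ as cover.

The group $\Aut(G\times K_2)$ always contains $\Aut(G)\times\Z/2$. Its
index is the index of instability of $G$, and $G$ is unstable if this
index is not $1$, see \cite{msz,wi}. A graph is asymmetric if $\Aut(G)$
is trivial. Unstable asymmetric graphs exist, with arbitrarily high
index \cite{lms3}.

In \cite{mi} R.~Mizzi makes two conjectures. The first one is that the
basic example occurs inside every pair of cousins: for some odd $k$, one
member contains $2C_k$ and the other contains $C_{2k}$. He reports a
computer verification for connected graphs with at most nine vertices.
The second one is that an unstable asymmetric graph contains both $C_k$
and $C_{2k}$ for some odd $k$. Here the graph has to be connected, since
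the union of two different asymmetric trees is asymmetric and unstable.
We prove both conjectures.

Section \ref{twisted} contains known material, with proofs. Isomorphisms
of double covers are described by pairs of bijections, as in the work of
J.~Lauri, R.~Mizzi and R.~Scapellato \cite{lms1,lms2}, see also
\cite{ps}. Each cousin of $G$ is then a twist $G^\theta$ of $G$ by an
anti-automorphism $\theta$. This description, and the comparison of the
twists by the powers of $\theta$, go back to R.~Hammack \cite{ha}, see
also \cite{hm}.

In section \ref{orbit} we regard $G$ and $G^\theta$ as branched coverings
of one graph, whose vertices are the orbits of $\theta$. The fixed
vertices of $\theta$ are discarded. If what remains is bipartite, the
twist can be undone. Otherwise we lift an odd cycle, in the manner of the
permutation voltages of J.~Gross and T.~Tucker \cite{gt}. Its monodromy
is a reflection of a cyclic group, and twisting shifts this reflection by
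one step. The fibres may have different sizes along the cycle, and we
deal with this by starting from a smallest one.

In section \ref{cousins} we infer the first conjecture, with no
connectedness hypothesis and with chordless $k$-cycles. L.~Lov\'asz
proved in \cite{lo2} that a non-bipartite factor can always be cancelled
from a direct product. We obtain that every factor with an edge can be
cancelled inside a subgraph-closed class, unless the class contains one
of the basic examples.

The last section is about instability. S.~Wilson showed in \cite{wi}
that an automorphism whose moved vertices form a bipartite graph, with
invariant sides, makes a graph unstable. We prove that this is the only
source of instability for connected non-bipartite graphs not containing
both $C_k$ and $C_{2k}$ with $k$ odd. The second conjecture follows. We
obtain it in a stronger form, where the cycles are disjoint and their
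number grows with the prime divisors of the index of instability.

\section{Double covers and twisted graphs}\label{twisted}

The vertices of $G\times K_2$ are the pairs $(x,i)$ with $i\in\{0,1\}$.
We call $i$ the colour of $(x,i)$.

\begin{defn}
A two-fold isomorphism from $G$ to $H$ is a pair $(\alpha,\beta)$ of
bijections from the vertices of $G$ to those of $H$ such that
$$x\sim y \mbox{ in } G \iff \alpha x\sim\beta y \mbox{ in } H.$$
If $G=H$ it is called a two-fold automorphism.
\end{defn}

These pairs are the same as the colour preserving isomorphisms
$G\times K_2\ra H\times K_2$, through $(x,0)\mapsto(\alpha x,0)$ and
$(y,1)\mapsto(\beta y,1)$.

\begin{lemma}\label{colours}
If $G\times K_2$ and $H\times K_2$ are isomorphic, there is a two-fold
isomorphism from $G$ to $H$.
\end{lemma}

\begin{proof}
A connected bipartite graph $D$ has two proper colourings by $\{0,1\}$.
Suppose that the two coloured graphs are not isomorphic. The automorphism
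$(x,i)\mapsto(x,1-i)$ of $G\times K_2$ permutes the components isomorphic
to $D$ and reverses their colourings. Hence each colouring is carried by
exactly half of these components. It follows that $G\times K_2$ is
determined as a coloured graph by its underlying graph. The same holds
for $H$, so there is a colour preserving isomorphism.
\end{proof}

\begin{defn}
An anti-automorphism of $G$ is a permutation $\theta$ of its vertices
such that
$$x\sim y\iff \theta x\sim\theta^{-1}y.$$
The twisted graph $G^\theta$ has the same vertices as $G$, and $x$ is
adjacent to $y$ in $G^\theta$ if $x\sim\theta y$ in $G$.
\end{defn}

The condition on $\theta$ is equivalent to
$x\sim\theta y\iff\theta x\sim y$. In other words it says exactly that
adjacency in $G^\theta$ is symmetric. The graph $G^\theta$ may have
loops, and we call $\theta$ \emph{admissible} if it has none.

Iterating the definition gives, for all $j\in\Z$,
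\begin{equation}\label{slide}
x\sim y\iff\theta^jx\sim\theta^{-j}y.
\end{equation}
Thus the powers of $\theta$ are anti-automorphisms of $G$. Moreover
$\theta$ is an anti-automorphism of $G^\theta$, since $x\sim\theta y$ is
equivalent to $\theta x\sim\theta(\theta^{-1}y)$.

\begin{lemma}\label{powers}
Let $\theta$ be an anti-automorphism of $G$. The graph $G^{\theta^m}$ is
isomorphic to $G$ if $m$ is even, and to $G^\theta$ if $m$ is odd. In
particular all the powers of an admissible anti-automorphism are
admissible.
\end{lemma}

\begin{proof}
By (\ref{slide}) we have
$x\sim\theta^{m+2}y\iff\theta x\sim\theta^m(\theta y)$. Hence $\theta$ is
an isomorphism from $G^{\theta^{m+2}}$ to $G^{\theta^m}$.
\end{proof}

\begin{pro}\label{twist}
Let $(\alpha,\beta)$ be a two-fold isomorphism from $G$ to $H$. Then
$\theta=\beta^{-1}\alpha$ is an admissible anti-automorphism of $G$, and
$\alpha$ is an isomorphism from $G^\theta$ to $H$.
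\end{pro}

\begin{proof}
Since $\alpha y=\beta(\theta y)$, we have
$$\alpha x\sim\alpha y\mbox{ in }H\iff x\sim\theta y\mbox{ in }G.$$
The relation on the left is symmetric and never holds for $x=y$. So the
same is true of the relation on the right.
\end{proof}

\section{The orbit graph}\label{orbit}

In this section $\theta$ is an admissible anti-automorphism of $G$, and
orbits are those of the cyclic group generated by $\theta$.

\begin{lemma}\label{independent}
No edge of $G$ joins two vertices of the same orbit. If some edge joins
two orbits, then every vertex of either orbit has a neighbour in the
other one. Two orbits are joined by an edge in $G$ if and only if they
are joined by an edge in $G^\theta$.
\end{lemma}

\begin{proof}
An edge between $x$ and $\theta^mx$ would be a loop of $G^{\theta^m}$,
which is excluded by Lemma \ref{powers}. The second assertion follows
from (\ref{slide}), and the third from the definition of $G^\theta$.
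\end{proof}

\begin{defn}
The vertices of the orbit graph $Y(G,\theta)$ are the orbits with at
least two elements. Two of them are adjacent if some edge of $G$ joins
them.
\end{defn}

By the Lemma, $Y(G,\theta)$ has no loops and coincides with
$Y(G^\theta,\theta)$. We first consider the case where it is bipartite,
which includes the case where it is empty.

\begin{pro}\label{bipartite}
Suppose that $Y(G,\theta)$ is bipartite. Then $G^\theta$ is isomorphic to
$G$. Moreover the vertices moved by $\theta$ can be divided into two
$\theta$-invariant independent sets $L$ and $R$, possibly empty, and the
permutation $\gamma$ equal to $\theta$ on $L$, to $\theta^{-1}$ on $R$
and to the identity elsewhere is an automorphism of $G$.
\end{pro}

\begin{proof}
Choose a bipartition of the orbit graph, and let $L$ and $R$ be the
unions of the orbits on each side. By Lemma \ref{independent} these sets
are independent both in $G$ and in $G^\theta$. Let $F$ be the set of
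fixed vertices of $\theta$. By (\ref{slide}), for $z\in F$ and any
vertex $y$,
\begin{equation}\label{fixed}
z\sim y\iff z\sim\theta^jy\qquad(j\in\Z).
\end{equation}

Let $\delta$ be equal to $\theta$ on $L$ and to the identity elsewhere.
It preserves $L$, $R$ and $F$. We claim that
$x\sim\theta y\iff\delta x\sim\delta y$, which means that $\delta$ is an
isomorphism from $G^\theta$ to $G$. Both sides are symmetric in $x$ and
$y$, so there are three cases. If $x\in F$, the claim follows from
(\ref{fixed}). If $x$ and $y$ are both in $L$ or both in $R$, both sides
are false. If $x\in L$ and $y\in R$, the claim reads
$x\sim\theta y\iff\theta x\sim y$, which holds.

The verification for $\gamma$ has the same three cases. The first two are
unchanged, and the last one is the definition of an anti-automorphism.
\end{proof}

Next we lift odd cycles. For $n\geq 1$ and $a\in\Z$, let $f(n,a)$ be the
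number of fixed points of the reflection $j\mapsto a-j$ of $\Z/n$. It is
$1$ if $n$ is odd. If $n$ is even, it is $2$ or $0$ according to whether
$a$ is even or odd.

\begin{pro}\label{lifting}
Let $O_0,O_1,\dots,O_{k-1}$ be a cycle of odd length $k$ in
$Y(G,\theta)$, and let $n$ be the least cardinality of these orbits.
There is an integer $a$ with the following properties.
\begin{enumerate}
\item The graph $G$ contains $f(n,a)$ cycles of length $k$ and
$(n-f(n,a))/2$ cycles of length $2k$, all of them pairwise disjoint.
\item The same holds for $G^\theta$, with $a-1$ in place of $a$.
\end{enumerate}
If the given cycle has no chords, then these cycles of length $k$ have no
chords.
\end{pro}

\begin{proof}
We number the cycle so that $|O_0|=n$, and we put $O_k=O_0$. By Lemma
\ref{independent} there is a walk $x_0,x_1,\dots,x_k$ in $G$ with
$x_i\in O_i$. Choose $a$ such that $x_k=\theta^ax_0$.

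For $0\leq j<n$, it follows from (\ref{slide}) that
$$W_j:\qquad \theta^jx_0,\ \theta^{-j}x_1,\ \theta^jx_2,\ \dots,\
\theta^jx_{k-1},\ \theta^{-j}x_k$$
is a walk in $G$. The last exponent is $-j$ because $k$ is odd.

Consider the $nk$ vertices obtained by omitting the last vertex of each
walk. They are pairwise distinct. Indeed, vertices in different positions
lie in different orbits. In position $i$, the vertices of $W_j$ and $W_l$
with $j\neq l$ are different because $0<|j-l|<n\leq|O_i|$.

The last vertex of $W_j$ is $\theta^{a-j}x_0$. Since $|O_0|=n$, this is
the first vertex of $W_l$, where $l\equiv a-j$ modulo $n$. Therefore each
fixed point $j$ of the reflection provides the cycle $W_j$ of length $k$.
Each pair $\{j,l\}$ exchanged by the reflection provides the cycle $W_j$
followed by $W_l$, of length $2k$. These cycles are pairwise disjoint,
which proves the first assertion.

Now put $x_i'=x_i$ for $i$ even and $x_i'=\theta^{-1}x_i$ for $i$ odd.
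For $i$ odd, the relation $x'_{i-1}\sim\theta x'_i$ is $x_{i-1}\sim x_i$.
For $i$ even it is $\theta^{-1}x_{i-1}\sim\theta x_i$, which holds by
(\ref{slide}). Hence $x_0',\dots,x_k'$ is a walk in $G^\theta$, and
$x_k'=\theta^{a-1}x_0'$. As $\theta$ is an anti-automorphism of
$G^\theta$, the construction above applies to this walk and gives the
second assertion.

Finally, each of our cycles of length $k$ meets each $O_i$ exactly once.
A chord of it would thus give a chord of the cycle in the orbit graph.
\end{proof}

\section{Cousins and cancellation}\label{cousins}

The two Propositions of the previous section give the first conjecture,
once the order of the anti-automorphism has been adjusted.

\begin{theo}\label{first}
Let $G$ and $H$ be non-isomorphic graphs such that $G\times K_2$ and
$H\times K_2$ are isomorphic. There is an odd integer $k\geq 3$ such that
one of the two graphs contains two disjoint chordless cycles of length
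$k$, and the other one contains a cycle of length $2k$.
\end{theo}

\begin{proof}
By Lemma \ref{colours} and Proposition \ref{twist} we have
$H\simeq G^\theta$ for an admissible anti-automorphism $\theta$. Write the
order of $\theta$ as $2^sm$ with $m$ odd. By Lemma \ref{powers} we may
replace $\theta$ by $\theta^m$. So we assume that its order is a power of
$2$, and then every orbit with at least two elements has even
cardinality.

Since $G$ and $G^\theta$ are not isomorphic, Proposition \ref{bipartite}
shows that $Y(G,\theta)$ is not bipartite. Take a shortest odd cycle in
it. This cycle has no chords, and its length $k$ is at least $3$.

We apply Proposition \ref{lifting}, in which $n$ is now even. One of the
numbers $f(n,a)$ and $f(n,a-1)$ is $2$ and the other is $0$. Hence one of
$G$ and $G^\theta$ contains two disjoint chordless cycles of length $k$,
while the other contains $n/2\geq 1$ cycles of length $2k$.
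\end{proof}

We use the following theorem of L.~Lov\'asz \cite{lo1}: two graphs which
receive the same number of homomorphisms from every graph are isomorphic.

\begin{cor}\label{classes}
Let $\mathcal{C}$ be a class of graphs closed under isomorphisms and
subgraphs. The following are equivalent.
\begin{enumerate}
\item If $G,H\in\mathcal{C}$ and $G\times K\simeq H\times K$ for some
graph $K$ with at least one edge, then $G\simeq H$.
\item The class $\mathcal{C}$ contains no pair of cousins.
\item There is no odd $k\geq 3$ such that both $2C_k$ and $C_{2k}$ belong
to $\mathcal{C}$.
\end{enumerate}
\end{cor}

\begin{proof}
The first condition implies the second by taking $K=K_2$. The second
implies the third because $2C_k$ and $C_{2k}$ are cousins. The third
implies the second by Theorem \ref{first}.

It remains to recall from \cite{lo2} why $G\times K\simeq H\times K$
implies $G\times K_2\simeq H\times K_2$. Let $\hom(D,G)$ be the number of
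homomorphisms from $D$ to $G$, so that
$\hom(D,G\times K)=\hom(D,G)\hom(D,K)$. If $D$ is bipartite then
$\hom(D,K)\neq 0$, and we infer $\hom(D,G)=\hom(D,H)$. If $D$ is not
bipartite then $\hom(D,K_2)=0$. In both cases
$\hom(D,G\times K_2)=\hom(D,H\times K_2)$, and the theorem just quoted
applies.
\end{proof}

For instance, the cancellation law holds among the graphs in which any
two odd cycles meet. It also holds among the graphs having no cycle of
length congruent to $2$ modulo $4$.

\begin{rk}
Suppose that $G$ and $H$ have the same vertices and the same multiset of
open neighbourhoods. Then there is a two-fold isomorphism of the form
$(1,\beta)$ from $G$ to $H$. So either $G\simeq H$, or the conclusion of
Theorem \ref{first} holds. See \cite{hm} for the relation between this
reconstruction problem and cancellation.
\end{rk}

\begin{rk}
Finiteness cannot be omitted from Theorem \ref{first}. Let $H$ be the
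disjoint union of countably many copies of $C_6$, and let $G$ be the
disjoint union of $H$ and a triangle. Both have $H$ as canonical double
cover, and neither contains two disjoint odd cycles.
\end{rk}

The following example shows that the Theorem is sharp, even for connected
non-bipartite graphs. Let $k\geq 3$ be odd. Let $G$ consist of two
disjoint cycles $(u_i)$ and $(v_i)$, where $i\in\Z/k$, and of one more
vertex $w$ adjacent to $u_0$ and $v_0$. The involution $\theta$ which
exchanges $u_i$ with $v_i$ and fixes $w$ is an admissible
anti-automorphism, and $(1,\theta^{-1})$ is a two-fold isomorphism from
$G$ to $G^\theta$. In $G^\theta$ the vertex $u_i$ is adjacent to
$v_{i-1}$ and $v_{i+1}$. So $G^\theta$ is a cycle of length $2k$ together
with the vertex $w$, joined to two opposite vertices of it.

The only cycles of $G$ are its two cycles of length $k$, and any two
cycles of $G^\theta$ meet. Therefore $k$ is the only value for which the
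conclusion holds, and each graph contains only one of the two
configurations.

\section{Unstable graphs}\label{unstable}

Let $G$ be connected and not bipartite. Then $G\times K_2$ is connected,
so each of its automorphisms either preserves or exchanges the colours.
Those which preserve them form a subgroup of index two, namely the group
$\Gamma$ of two-fold automorphisms of $G$. The group $\Aut(G)$ sits in
$\Gamma$ as the set of pairs $(\alpha,\alpha)$. Consequently the index of
instability is $|\Gamma|/|\Aut(G)|$, and $G$ is unstable precisely when
it has a two-fold automorphism $(\alpha,\beta)$ with $\alpha\neq\beta$.

\begin{defn}
An automorphism $\gamma\neq 1$ of $G$ is called bipartite if the vertices
it moves can be divided into two $\gamma$-invariant independent sets, one
of which may be empty.
\end{defn}

The next Lemma is a form of Wilson's criterion \cite{wi}.

\begin{lemma}\label{wilson}
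A connected non-bipartite graph having a bipartite automorphism is
unstable.
\end{lemma}

\begin{proof}
Let $L$ and $R$ be the two sets. Let $\alpha$ be equal to $\gamma$ on $L$
and to the identity elsewhere, and let $\beta$ be equal to $\gamma$ on
$R$ and to the identity elsewhere. Then $\alpha\neq\beta$. We check that
$x\sim y\iff\alpha x\sim\beta y$.

If $x$ or $y$ is fixed by $\gamma$, this holds because the neighbourhood
of a fixed vertex is $\gamma$-invariant. If both lie in $L$ or both lie
in $R$, both sides are false. In the remaining cases
$(\alpha x,\beta y)$ is either $(\gamma x,\gamma y)$ or $(x,y)$.
\end{proof}

\begin{theo}\label{dichotomy}
Let $G$ be a connected non-bipartite graph. Suppose that there is no odd
$k$ such that $G$ contains both $C_k$ and $C_{2k}$. Then $G$ is unstable
if and only if it has a bipartite automorphism.
\end{theo}

\begin{proof}
One implication is Lemma \ref{wilson}. Conversely, let $(\alpha,\beta)$
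be a two-fold automorphism with $\alpha\neq\beta$. By Proposition
\ref{twist}, $\theta=\beta^{-1}\alpha$ is a non-trivial admissible
anti-automorphism with $G^\theta\simeq G$. By Lemma \ref{powers} all the
twists $G^{\theta^m}$ are then isomorphic to $G$. Replacing $\theta$ by a
power, we may assume that it has prime order $p$.

Suppose that $Y(G,\theta)$ has a cycle of odd length $k$, and apply
Proposition \ref{lifting} with $n=p$. If $p$ is odd, then $G$ contains a
cycle of length $k$ and $(p-1)/2\geq 1$ cycles of length $2k$. If $p=2$,
one of $G$ and $G^\theta$ contains $C_k$ and the other contains $C_{2k}$,
and these two graphs are isomorphic. Both cases contradict the
hypothesis.

Hence $Y(G,\theta)$ is bipartite, and Proposition \ref{bipartite}
provides a bipartite automorphism.
\end{proof}

For asymmetric graphs we can say more. The following result contains the
second conjecture.

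\begin{theo}\label{second}
Let $G$ be a connected, asymmetric and unstable graph, and let $p$ be any
prime divisor of its index of instability. Then $p$ is odd, and for some
odd $k\geq 3$ the graph $G$ contains a chordless cycle of length $k$ and
$(p-1)/2$ cycles of length $2k$, all of them pairwise disjoint.
\end{theo}

\begin{proof}
The graph $G$ is not bipartite. Otherwise $G\times K_2$ would consist of
two copies of a connected asymmetric graph, its automorphism group would
have order $2$, and $G$ would be stable. So the index of instability is
$|\Gamma|$.

The map $\sigma(\alpha,\beta)=(\beta,\alpha)$ is an automorphism of
$\Gamma$. Its only fixed point is the identity, since $G$ is asymmetric.
If $\sigma(g)^{-1}g=\sigma(h)^{-1}h$, then $hg^{-1}$ is fixed by
$\sigma$, so $g=h$. Thus $g\mapsto\sigma(g)^{-1}g$ is a bijection of the
finite group $\Gamma$. It sends $(\alpha,\beta)$ to
$(\theta,\theta^{-1})$, where $\theta=\beta^{-1}\alpha$. By Proposition
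\ref{twist}, every element of $\Gamma$ is therefore of the form
$(\theta,\theta^{-1})$ with $\theta$ an admissible anti-automorphism.

By Cauchy's theorem there is such a $\theta$ of order $p$. If $p=2$ then
$\theta=\theta^{-1}$ is a non-trivial automorphism of $G$, so $p$ is odd.

The graph $Y(G,\theta)$ is not bipartite, for otherwise the automorphism
$\gamma$ of Proposition \ref{bipartite} would be non-trivial. Take a
shortest odd cycle in it, and let $k$ be its length. All its orbits have
$p$ elements, and $f(p,a)=1$ for every $a$. Proposition \ref{lifting}
gives the required cycles.
\end{proof}

\end{document}
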